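\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\uu}{\overline{u}}
\newcommand{\lu}{\underline{u}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Dynamic programming principles with Borel data]{Dynamic programming principles for the $p$-Laplacian with Borel boundary data}
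\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that dynamic programming principles for the $p$-Laplacian, $1<p<\infty$, converge for every bounded Borel boundary datum on every bounded open set, provided that the steps shrink fast enough near the boundary. The limit is $p$-harmonic and does not depend on the principle, and the convergence is uniform over all data bounded by one. The limit is the Perron solution when the datum is resolutive, but resolutivity is not assumed. In particular, tug-of-war with noise has a limiting value for every bounded Borel payoff. For $p\ne2$ we show that the same statement for the analytic subsets of the circle is equivalent to analytic determinacy, so it cannot be proved in ZFC.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded open set, let $1<p<\infty$, and let $g$ be a bounded function on $\partial\Omega$. This paper concerns the Dirichlet problem
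\begin{equation}\label{eq:dirichlet}
-\Delta_pu=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega,
\end{equation}
where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$, and its approximation by dynamic programming principles. The model case, for $p\ge2$, is the equation of tug-of-war with noise,
\begin{equation}\label{eq:model}
u(x)=\frac{\alpha}{2}\Big(\sup_{B_\eps(x)}u+\inf_{B_\eps(x)}u\Big)+\frac{1-\alpha}{|B_\eps|}\int_{B_\eps(x)}u\,dy,\qquad \alpha=\frac{p-2}{p+d}.
\end{equation}
If $\Omega$ is Lipschitz and $g$ is continuous, one prescribes an extension of $g$ on an outer strip of width $\eps$, and the solutions of \eqref{eq:model} converge uniformly to the solution of \eqref{eq:dirichlet}. Manfredi, Parviainen and Rossi \cite{MPR} proved this by means of games. Del Teso, Manfredi and Parviainen \cite{dTMP} gave an analytic proof, based on the method of Barles and Souganidis \cite{BS}, for a general class of averages. See \cite{dTRR} for a recent development of that framework.

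For $p=2$ the theory does not stop at continuous data. Harmonic measure solves \eqref{eq:dirichlet} for every bounded Borel function $g$, and the solution is the expected payoff of Brownian motion. For $p\neq2$ the closest result is due to Peres and Sheffield \cite{PS}. They let the steps of the game shrink near the boundary, so that discontinuous payoffs make sense, and they identify the limiting value in any bounded domain \emph{provided that $g$ is resolutive}. This means that its upper and lower Perron solutions agree. Continuous functions are resolutive \cite{HKM}, also after a change on a set of capacity zero \cite{BBS}, and so are bounded semicontinuous functions in regular domains \cite{HKM}. The question of general Borel data is recorded as open in, for example, \cite{Kim}. The linear route from continuous to Borel data is closed: building on work of Wolff \cite{Wo} and Lewis \cite{Le}, Llorente, Manfredi and Wu \cite{LMW} showed that the boundary of the half-plane is a finite union of sets of $p$-harmonic measure zero.

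Our main result, Theorem \ref{thm:main}, removes the hypothesis of resolutivity. To every bounded Borel function $g$ on the boundary of any bounded open set we assign a $p$-harmonic function $\cH g$, and we show that all dynamic programming principles with sufficiently small steps converge to it. The convergence is uniform in $g$, which is the nonlinear counterpart of convergence of exit distributions in total variation. Thus $\cH$ plays the role of the Poisson integral for the $p$-Laplacian. Our second result, Theorem \ref{thm:analytic}, shows that for $p\ne2$ the usual axioms of set theory do not allow one to pass from Borel sets to analytic sets.

The proof uses Martin's theorem that Borel games are determined \cite{Ma75}. Martin \cite{Ma98} and Maitra and Sudderth \cite{MS} deduced from it that various stochastic games with Borel payoffs have a value. Those results concern one fixed game and do not relate different step sizes. We borrow the auxiliary game of \cite{Ma98}, but play it with $p$-harmonic functions, independently of any dynamic programming principle. A token jumps between the boundaries of an exhaustion of $\Omega$, and the averages are solutions of Dirichlet problems.

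The difficulty is that the payoff is defined only if the token converges. The Dirichlet problems must therefore be local, with artificial data on their lateral boundaries, and these data must have little influence. We have no pointwise estimate of this kind for the difference of two $p$-harmonic functions. We prove that it holds outside a set of small capacity. That set depends on the history of the play, and there are too many histories to discard all the exceptional sets. We overcome this by merging the histories into classes whose number is known before the exhaustion is chosen.

\medskip
\textbf{Organization of the paper.} Section \ref{sec:gen} contains the definitions and the main results. Section \ref{sec:loc} proves the localization property, and Section \ref{sec:conv} proves convergence. Section \ref{sec:analytic} treats analytic sets. Section \ref{sec:examples} gives examples, including tug-of-war with noise.

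\medskip
\textbf{Notation.}

$\bullet$ $\lambda B$ is the ball concentric with the open ball $B$ and $\lambda$ times as large.

$\bullet$ $\one_E$ is the characteristic function of $E$, and $E^c=\partial\Omega\setminus E$.

$\bullet$ $\Delta_p^N\phi=p^{-1}|\nabla\phi|^{2-p}\Delta_p\phi$ wherever $\nabla\phi\ne0$.

$\bullet$ $C_p(Z)$ is the Sobolev capacity, the infimum of $\|\zeta\|^p_{W^{1,p}(\R^d)}$ over all $\zeta\ge0$ with $\zeta\ge1$ a.e.\ in a neighbourhood of $Z$. It is monotone and subadditive.

\section{General framework and main results}\label{sec:gen}

\subsection{Dirichlet problem for the $p$-Laplacian}
We use the following standard facts. The first two are in \cite[Chapters 3, 6 and 7]{HKM}, and the third is the main result of \cite{JLM}.
\begin{enumerate}[(F1)]
\item Bounded $p$-subharmonic and $p$-superharmonic functions are weak subsolutions and supersolutions, and they obey the comparison principle in bounded open sets. If such a set has an exterior ball at each boundary point, continuous boundary data have a continuous $p$-harmonic extension.
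\item If $u\colon B_\varrho(x)\to[0,1]$ is $p$-harmonic, then $|u(x')-u(x)|\le C(|x'-x|/\varrho)^\beta$, where $C$ and $\beta>0$ depend only on $d$ and $p$. Locally uniform limits of $p$-harmonic functions are $p$-harmonic.
\item A bounded upper semicontinuous function is $p$-subharmonic if $\Delta_p\phi(x)\ge0$ whenever a $C^2$ function $\phi$ touches it strictly from above at $x$ and $\nabla\phi(x)\ne0$.
\end{enumerate}
The upper Perron solution $\overline Hg$ is the infimum of all $p$-superharmonic functions $v$ that are bounded below and satisfy $\liminf_{x\to y}v(x)\ge g(y)$ for every $y\in\partial\Omega$. The lower one is $\underline Hg=-\overline H(-g)$. When they agree we write $Hg$.

\subsection{Mean value properties and dynamic programming principles}
The next definition is that of \cite{dTMP}, with the locality of the averages made explicit.

\begin{definition}\label{def:mvp}
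A \textbf{mean value property} for the $p$-Laplacian is a family of functionals $\phi\mapsto A_\eps[\phi](x)$, defined on the bounded functions on $\overline{B_\eps(x)}$ whenever $\overline{B_\eps(x)}\subset\Omega$, with the following properties.
\begin{enumerate}[(i)]
\item If $\phi\le\psi$, then $A_\eps[\phi]\le A_\eps[\psi]$.
\item $A_\eps[\lambda\phi+\xi]=\lambda A_\eps[\phi]+\xi$ for $\lambda>0$ and $\xi\in\R$.
\item There is $c>0$ such that $A_\eps[\phi]=\phi+c\eps^2\Delta_p^N\phi+o(\eps^2)$ uniformly on a compact set $K\subset\Omega$, whenever $\phi$ is smooth and $\nabla\phi\neq0$ near $K$.
\end{enumerate}
\end{definition}

By (i) and (ii), constants are preserved and
\begin{equation}\label{eq:contraction}
A_\eps[\phi](x)-A_\eps[\psi](x)\le\sup(\phi-\psi).
\end{equation}
The \emph{dual} family $A^*_\eps[\phi]=-A_\eps[-\phi]$ is again a mean value property.

A \emph{step function} is a function $s$ on $\Omega$ with $0<s(x)<\dist(x,\partial\Omega)$ that is bounded away from zero on compact sets. The associated dynamic programming principle is
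\begin{equation}\label{eq:dpp}
u(x)=A_{s(x)}[u](x),\qquad x\in\Omega.
\end{equation}
It never reads values outside $\Omega$, so the boundary condition has to be imposed in the limit. A \emph{path} is a finite or infinite sequence $\gamma=(x_0,x_1,\dots)$ in $\Omega$ with $|x_{n+1}-x_n|\le s(x_n)$. If an infinite path converges to $y\in\partial\Omega$, we put $\overline g(\gamma)=\underline g(\gamma)=g(y)$. For all other infinite paths we put $\overline g(\gamma)=\sup g$ and $\underline g(\gamma)=\inf g$.

\begin{definition}\label{def:upper}
A function $V$ of the finite paths starting at $x_0$ is a \textbf{supersolution} if, for every such path $\gamma=(x_0,\dots,x_n)$,
\[
V(\gamma)\ge A_{s(x_n)}[V(\gamma,\cdot)](x_n).
\]
It is an \textbf{upper function} for $g$ if moreover it is bounded and
\[
\liminf_{n\to\infty}V(x_0,\dots,x_n)\ge\overline g(\gamma)\quad\text{for every infinite path }\gamma=(x_0,x_1,\dots).
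\]
The \textbf{upper solution} $\uu_s[g](x_0)$ is the infimum of $V(x_0)$ over all upper functions. Lower functions and the \textbf{lower solution} $\lu_s[g]$ are defined symmetrically, with the inequalities reversed and with $\limsup$ and $\underline g$.
\end{definition}

This is the way upper expectations are defined in game-theoretic probability \cite{SV}. Paths that fail to converge to the boundary are treated in the least favourable way, so any other convention gives functions between $\lu_s[g]$ and $\uu_s[g]$. Writing $\uu^*_s$ for the upper solution of the dual family, we have
\begin{equation}\label{eq:dual}
\lu_s[g]=1-\uu_s^*[1-g].
\end{equation}
Note also that the minimum of a supersolution and a constant is a supersolution.

\begin{lemma}\label{lem:basic}
We have $\inf g\le\lu_s[g]\le\uu_s[g]\le\sup g$, and both functions solve \eqref{eq:dpp}.
\end{lemma}

\begin{proof}
Let $U$ be a lower function and $V$ an upper function, and suppose that $U-V>0$ at some finite path. By \eqref{eq:contraction} we can extend the path step by step, losing as little of $U-V$ as we wish. This gives an infinite path $\gamma$ along which $\liminf(U-V)>0$, contradicting $\underline g(\gamma)\le\overline g(\gamma)$. Hence $U\le V$. The constants $\inf g$ and $\sup g$ are a lower and an upper function, so the inequalities follow. We may also restrict ourselves to upper functions with values in $[\inf g,\sup g]$.

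If $V$ is an upper function from $x$, then $V(x,z,\dots)$ is one from $z$. Hence $V(x)\ge A_{s(x)}[\uu_s[g]](x)$. Conversely, choose for each $z\in\overline{B_{s(x)}(x)}$ an upper function $V_z$ from $z$ with $V_z(z)\le\uu_s[g](z)+\delta$. Together with the initial value $A_{s(x)}[\uu_s[g]](x)+\delta$, they form an upper function from $x$. So $\uu_s[g]$ solves \eqref{eq:dpp}, and so does $\lu_s[g]$ by \eqref{eq:dual}.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and let $\Omega\subset\R^d$ be bounded and open. To every bounded Borel function $g$ on $\partial\Omega$ one can assign a $p$-harmonic function $\cH g$ in $\Omega$ so that the following holds.

For every mean value property for the $p$-Laplacian there is a continuous function $\ell\colon\Omega\to(0,\infty)$ such that, for all step functions $s_\eps\le\eps\ell$,
\[
\lu_{s_\eps}[g]\to\cH g\quad\text{and}\quad\uu_{s_\eps}[g]\to\cH g\qquad\text{locally uniformly in $\Omega$ as }\eps\to0.
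\]
The convergence is uniform over all Borel functions $g$ with $|g|\le1$.

The operator $\cH$ is monotone, $\cH(\lambda g+\xi)=\lambda\cH g+\xi$ for all $\lambda,\xi\in\R$, and
\begin{equation}\label{eq:perron}
\underline Hg\le\cH g\le\overline Hg.
\end{equation}
\end{theorem}

By \eqref{eq:perron}, $\cH g=Hg$ for resolutive $g$. In particular, for continuous data on a Lipschitz domain the limit is the one found in \cite{MPR,dTMP}. Our proof does not give an explicit $\ell$, and it does not cover $p=\infty$.

For $\cG\subset\{0,1\}^\N$, consider the game in which Players I and II alternately write binary digits, and Player I wins if the resulting sequence lies in $\cG$. The set $\cG$ is \emph{determined} if one of them has a winning strategy. Closed sets are determined by the theorem of Gale and Stewart, and Borel sets by Martin's theorem \cite{Ma75}; see \cite[Section 20]{Ke}. By coding moves as blocks of digits, these statements apply to all games with finitely many options at each turn.

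\begin{theorem}\label{thm:analytic}
Let $1<p<\infty$, $p\ne2$, and let $\Omega$ be the unit disc. Fix a mean value property, let $\ell$ be the function constructed in the proof of Theorem \ref{thm:main}, and put $s_\eps=\eps\ell$. The following are equivalent.
\begin{enumerate}[(a)]
\item Every analytic subset of $\{0,1\}^\N$ is determined.
\item For every analytic set $E\subset\partial\Omega$, the functions $\lu_{s_\eps}[\one_E]$ and $\uu_{s_\eps}[\one_E]$ converge locally uniformly to a common limit as $\eps\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Statement (a) follows from the existence of a measurable cardinal \cite{Ma70}, and it fails in G\"odel's constructible universe \cite{Ha}. Hence (b) is not provable in ZFC, if ZFC is consistent. For $p=2$, on the other hand, (b) is a theorem: analytic sets are measurable for harmonic measure, hence resolutive, and \eqref{eq:perronstep} below applies. For Blackwell games, results in the spirit of Theorem \ref{thm:analytic} are proved in \cite{MNV}.
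\end{remark}

\section{Localization property for differences of $p$-harmonic functions}\label{sec:loc}

The goal of this section is to show that boundary values far from a point near $\partial\Omega$ have little effect at that point, unless the point belongs to a set of small capacity. No regularity of $\Omega$ or of the data is needed.

\begin{propo}[Localization]\label{prop:loc}
Let $B$ be a ball and let $\eta,\kappa>0$. There is a compact set $F\subset\Omega$ with the following property. Let $D$ be open with $F\subset D\subset\Omega$. Let $u,v\colon\overline{D\cap4B}\to[0,1]$ be continuous, $p$-harmonic in $D\cap4B$, and such that $u\le v$ on $3B\cap\partial D$. Then
\[
C_p\big(\{x\in(2B\cap D)\setminus F:\ u(x)-v(x)>\eta\}\big)<\kappa.
\]
\end{propo}

The proof rests on a Caccioppoli type estimate whose right-hand side does not involve the energies of $u$ and $v$.

\begin{lemma}\label{lem:energy}
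Let $W$ be bounded and open, let $u,v\colon W\to[0,1]$ be a weak subsolution and a weak supersolution, and let $0\le\zeta\in W^{1,p}(W)$. Put $\phi=(u-v-\zeta)^+$. Suppose that, for every $\sigma>0$, we have $\phi\le\sigma$ a.e.\ outside a compact subset of $W$. Then $\phi^3\in W_0^{1,p}(W)$ and
\[
\int_W|\nabla(\phi^3)|^p\le C(p)\int_W|\nabla\zeta|^p.
\]
\end{lemma}

\begin{proof}
Replacing $\zeta$ by $\zeta+\sigma$ and letting $\sigma\to0$ at the end, we may assume that $\phi$ has compact support. Put $q=\max\{p,2\}$, $M=|\nabla u|+|\nabla v|$ and $N=|\nabla u-\nabla v|$. Integrating over $\{\phi>0\}$, define the finite quantities
\[
I=\int\phi^{q-2}M^{p-2}N^2,\qquad J=\int\phi^qM^p,\qquad Z=\int|\nabla\zeta|^p,
\]
where the first integrand is zero if $M=0$. For $\mathbf a(\xi)=|\xi|^{p-2}\xi$ we have the standard inequalities
\[
\langle\mathbf a(\nabla u)-\mathbf a(\nabla v),\nabla u-\nabla v\rangle\ge cM^{p-2}N^2,\qquad|\mathbf a(\nabla u)-\mathbf a(\nabla v)|\le CM^{p-2}N.
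\]
Testing both equations with $\phi^{q-1}$ and subtracting gives
\[
I\le C\int\phi^{q-2}M^{p-2}N|\nabla\zeta|.
\]
If $p\ge2$, H\"older's inequality yields $I\le C\int(\phi M)^{p-2}|\nabla\zeta|^2\le CJ^{1-2/p}Z^{2/p}$. If $p<2$, then $N\le M$ implies $M^{p-2}N\le(M^{p-2}N^2)^{1-1/p}$, and so $I\le CZ$.

Next we test the inequality for $u$ with $u\phi^q$, and the one for $v$ with $(1-v)\phi^q$. Since $\phi\le1$ and $(q-1)p/(p-1)\ge q$, we obtain
\[
J\le C\int\phi^{q-1}M^{p-1}(N+|\nabla\zeta|)\le CJ^{1/2}I^{1/2}+CJ^{1-1/p}Z^{1/p}.
\]
Thus $J\le C(I+Z)$, and the bounds for $I$ give $J\le CZ$ in both cases. Finally, $|\nabla(\phi^3)|^p\le C\phi^q(M^p+|\nabla\zeta|^p)$ because $2p\ge q$.
\end{proof}

\begin{corollary}\label{cor:stab}
For $\varrho,\eta>0$ there is $\kappa>0$ with the following property. Let $W\subset\Omega$ be open, and let $u,v\colon\overline W\to[0,1]$ be continuous and $p$-harmonic in $W$. If $u\le v$ on $\partial W\setminus Z$ and $C_p(Z)<\kappa$, then $u(x)\le v(x)+\eta$ whenever $B_\varrho(x)\subset W$.
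\end{corollary}

\begin{proof}
Take $\zeta\ge0$ with $\|\zeta\|_{W^{1,p}}^p<\kappa$ and $\zeta\ge1$ a.e.\ on an open set $O\supset Z$. The sets $\{u-v\ge\sigma\}\setminus O$ are compact subsets of $W$, so Lemma \ref{lem:energy} applies. By Poincar\'e's inequality in $\Omega$, the $L^p(W)$ norm of $(u-v)^+\le\phi+\zeta$ is bounded by a quantity that tends to zero with $\kappa$. The claim follows from (F2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loc}]
Suppose that the statement fails for each of the sets $F_n=\{x\in\Omega:\dist(x,\partial\Omega)\ge1/n\}$, with $D_n$, $u_n$ and $v_n$ as counterexamples. Put $W_n=D_n\cap4B$. Let $\zeta_0\colon\R^d\to[0,1]$ be Lipschitz, equal to $0$ on $2B$ and to $1$ outside $3B$. The function $\phi_n=(u_n-v_n-\zeta_0)^+$ vanishes on $\partial W_n$, and we extend it by zero. By Lemma \ref{lem:energy}, the sequence $\phi_n^3$ is bounded in $W_0^{1,p}(\Omega)$. By (F2), a subsequence of $\phi_n$ converges locally uniformly in $\Omega$ to a continuous function $\phi$, and $\phi^3\in W_0^{1,p}(\Omega)$.

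Let $\lambda=\eta/4$ and $\sigma>0$. Choose $\chi\in C_c^\infty(\Omega)$ with $\|\phi^3-\chi\|_{W^{1,p}}<\sigma$, and put $\theta=\lambda^{-3}|\phi^3-\chi|$. Choose $j$ so that $\supp\chi$ lies in the interior of $F_j$ and $\|\nabla\zeta_0\|_{L^p(\Omega\setminus F_j)}<\sigma$. On $\partial F_j$ we have $\theta=(\phi/\lambda)^3$, and hence $\phi\le\lambda+\theta$. For large $n$ it follows that $\phi_n\le2\lambda+\theta$ on $\partial F_j$.

Therefore $\psi_n=(\phi_n-\theta-2\lambda)^+$ tends to zero at the boundary of $W_n\setminus F_j$. Lemma \ref{lem:energy}, applied in this set with $\zeta=\zeta_0+\theta+2\lambda$, shows that $\psi_n^3$ has norm at most $C\sigma$ in $W_0^{1,p}(W_n\setminus F_j)$. Here $C$ does not depend on $n$ or $\sigma$. On the open set
\[
O_n=\{x\in(2B\cap D_n)\setminus F_j:\ u_n(x)-v_n(x)>\eta\}
\]
we have $\psi_n+\theta>2\lambda$, and so $\lambda^{-3}\psi_n^3+\lambda^{-1}\theta\ge1$. Thus $C_p(O_n)\le C\sigma^p$. For small $\sigma$ and large $n\ge j$ this contradicts the choice of $u_n$ and $v_n$.
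\end{proof}

\section{Proof of convergence: a determinacy approach}\label{sec:conv}

By affine invariance it is enough to consider $g\colon\partial\Omega\to[0,1]$. We introduce objects, called certificates, that are built from $p$-harmonic functions only. Determinacy provides matching certificates for $g$ and $1-g$. We then turn any certificate into an upper function for any mean value property.

\subsection{Barriers and upcrossings}
The first lemma is the only place where consistency, property (iii) of Definition \ref{def:mvp}, is used. Its proof is the bump argument of Ishii's version of Perron's method \cite{Is}.

\begin{lemma}\label{lem:barrier}
Let $W\Subset\Omega$ be open, with an exterior ball at each boundary point. Let $v\in C(\overline W)$ be $p$-harmonic in $W$, and let $\eta>0$. There is $v^\sharp\in C(\overline W)$ with $v\le v^\sharp\le v+\eta$ such that, for every mean value property and every compact $K\subset W$, there are $c,\eps_0>0$ with
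\[
A_\eps[v^\sharp]\le v^\sharp-c\eps^2\quad\text{on $K$ for all }\eps\le\eps_0.
\]
\end{lemma}

\begin{proof}
Call a smooth function $\phi$ \emph{strict} if $\nabla\phi\ne0$ and $\Delta_p\phi<0$. Let $\mathcal S$ consist of the functions $V\in C(\overline W)$ with $V\ge v$ on $\partial W$ that are, near each point of $W$, the minimum of finitely many strict functions. The class $\mathcal S$ is closed under minima, and its members lie above $v$ by comparison.

Let $\overline{B_r(z)}$ touch $\overline W$ only at $y$. Given $\delta>0$, the function $v(y)+\delta+C(r^{-N}-|x-z|^{-N})$ belongs to $\mathcal S$ if $N$ and then $C$ are large. So the upper semicontinuous function $w=\inf\mathcal S$ equals $v$ on $\partial W$.

We claim that $w$ is $p$-subharmonic. Otherwise, by (F3), some quadratic polynomial $\phi$ is strict near a small closed ball $\overline B\subset W$, equals $w$ at the centre, and satisfies $w<\phi-\delta$ on $\partial B$ for some $\delta>0$. By compactness, some $V\in\mathcal S$ satisfies $V<\phi-\delta$ on $\partial B$. Replacing $V$ by $\min\{V,\phi-\delta\}$ in $B$ gives a member of $\mathcal S$ that is below $w$ at the centre, which is absurd.

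Hence $w=v$ by comparison, and Dini's theorem gives $v^\sharp\in\mathcal S$ with $v^\sharp\le v+\eta$. Cover $K$ by finitely many balls $B$ such that $v^\sharp$ is a minimum of finitely many strict functions near $\overline{2B}$. At $x\in B$ one of these, $\phi$, equals $v^\sharp$, and $v^\sharp\le\phi$ on $2B$. For small $\eps$, monotonicity and consistency give $A_\eps[v^\sharp](x)\le A_\eps[\phi](x)\le v^\sharp(x)-c\eps^2$.
\end{proof}

The second lemma is Doob's upcrossing argument, in the pathwise form used in \cite{SV}.

\begin{lemma}\label{lem:doob}
Let $V$ be a supersolution with values in $[0,1]$, and suppose that $\limsup_nV(x_0,\dots,x_n)\ge\overline g(\gamma)$ on every infinite path $\gamma$ from $x_0$. Then $\uu_s[g](x_0)\le V(x_0)$.
\end{lemma}

\begin{proof}
Write $V_n=V(x_0,\dots,x_n)$, and enumerate the pairs of rationals $a_j<b_j$, $j\ge1$. Let $\theta_{j,n}=1$ if there is $i\le n$ with $V_i<a_j$ and $V_i,\dots,V_n\le b_j$, and let $\theta_{j,n}=0$ otherwise. The sum $U_{j,n}=\sum_{i<n}\theta_{j,i}(V_{i+1}-V_i)$ is at least $(b_j-a_j)N-1$, where $N$ is the number of completed upcrossings of $[a_j,b_j]$. For $\delta>0$ put
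\[
V'_n=V_n+\delta\sum_{j\ge1}2^{-j}(1+U_{j,n}).
\]
Then $V'_{n+1}-V'_n=\lambda_n(V_{n+1}-V_n)$, where $\lambda_n\in[1,1+\delta]$ depends only on $x_0,\dots,x_n$. So $V'$ is a supersolution. Moreover $V'\ge V$, and $V_n'\to\infty$ on every path along which $V_n$ does not converge. Hence $\min\{V',1\}$ is an upper function, and $V'_0=V_0+\delta$.
\end{proof}

\subsection{Certificates}\label{sec:cert}
Fix a nonempty compact set $F\subset\Omega$ and an integer $m\ge2$. For $k\ge0$ put
\[
\eta_k=2^{-k}/m,\qquad r_k=2^{-k},\qquad G_k=\{0,\eta_k,2\eta_k,\dots,1\},
\]
and write $\eta=\eta_0$. The objects below are chosen in the order in which they are listed. None of them depends on $g$ or on the mean value property.

\smallskip
\emph{Balls.} For $k\ge1$ let $\cB_k$ be a finite cover of $\partial\Omega$ by balls of radius $r_k$ centred on $\partial\Omega$. Put $n_k=\prod_{j=1}^k|\cB_j||G_j|$. It is convenient to set $\cB_0=\{\R^d\}$, with $\lambda\R^d=\R^d$.

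\smallskip
\emph{Domains.} Let $D_0=F$. Given $D_k$, put $\varrho_k=\min\{r_k,\frac12\dist(D_k,\partial\Omega)\}$, and let $\kappa_k$ be given by Corollary \ref{cor:stab} for $\varrho_k$ and $\eta_k$. Choose a smooth open set $D_{k+1}\Subset\Omega$ that contains
\begin{itemize}
\item the closed $\varrho_k$-neighbourhood of $D_k$;
\item the part of $\Omega$ not covered by $\cB_{k+1}$;
\item for each $B\in\cB_{k+1}$, the compact set given by Proposition \ref{prop:loc} for the parameters $\eta_{k+1}$ and $\kappa_k/n_{k+1}$.
\end{itemize}
Put $S_k=\partial D_k$ for $k\ge1$. Then $\cB_k$ covers $S_k$, and $\varrho_k$ is nonincreasing.

\smallskip
\emph{Nodes.} For $k\ge1$, use (F2) to choose $0<\mu_k\le\varrho_k/4$ such that
\begin{equation}\label{eq:osc}
\operatorname*{osc}_{B_{2\mu_k}(z)}u\le\eta_k/2\quad\text{for every $p$-harmonic }u\colon B_{\varrho_k}(z)\to[0,1].
\end{equation}
Choose a finite set $X_k\subset S_k$ and a continuous partition of unity $\{\rho_z\}_{z\in X_k}$ on $S_k$ with $\emptyset\ne\supp\rho_z\subset B_{\mu_k}(z)$. For $f\colon X_k\to[0,1]$ put $\hat f=\sum_zf(z)\rho_z$. For each $z\in X_k$ fix a ball $B^z\in\cB_k$ that contains $z$.

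\smallskip
\emph{Local solutions.} For $B\in\cB_k$, $k\ge0$, put $W_B=D_{k+1}\cap4B$. This set has an exterior ball at each boundary point, and
\begin{equation}\label{eq:inside}
B_{\varrho_k}(z)\subset W_{B^z}\qquad\text{for }z\in X_k.
\end{equation}
Let $\zeta_B\colon\R^d\to[0,1]$ be continuous, equal to $0$ on $3B$ and to $1$ outside $4B$. For $f\colon X_{k+1}\to[0,1]$, let $P_B^+f$ be the $p$-harmonic function in $W_B$ with boundary values $\max\{\hat f,\zeta_B\}$ on $S_{k+1}$ and $1$ on the rest of $\partial W_B$. Put
\[
P_B^-f=1-P_B^+(1-f).
\]
Its boundary values are $\min\{\hat f,1-\zeta_B\}$ on $S_{k+1}$ and $0$ elsewhere. Thus $P_B^-f\le P_B^+f$, with equality on $3B\cap S_{k+1}$. Both functions depend only on the values of $f$ in $5B$. If $f\le f'+c$ with $c\ge0$, then $P_B^\pm f\le P_B^\pm f'+c$. For $k=0$ the two operators coincide, and we denote them by $P$.

\smallskip
A \emph{chain} is a finite or infinite sequence $h=(z_1,t_1,z_2,t_2,\dots)$ with
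\[
z_k\in X_k,\qquad t_k\in G_k\setminus\{1\},\qquad z_{k+1}\in5B^{z_k}.
\]
Its length is the number of its nodes. Since $|z_{k+1}-z_k|\le6r_k$, an infinite chain has a limit $y(h)=\lim z_k\in\partial\Omega$, which depends continuously on $h$.

\begin{definition}
Let $\cT$ be a set of finite chains that contains the empty chain and is closed under taking initial segments. For $h\in\cT$ of length $k$ and $z\in X_{k+1}$, let $f_h(z)$ be the least $t$ with $(h,z,t)\in\cT$, and let $f_h(z)=1$ if there is none. We call $\cT$ a \textbf{certificate} for $g$ if
\begin{enumerate}[(C1)]
\item $P^-_{B^{z_k}}f_h(z_k)\le t_k+3\eta_k$ for every nonempty $h=(z_1,t_1,\dots,z_k,t_k)\in\cT$;
\item $\limsup_kt_k\ge g(y(h))$ for every infinite branch $h$ of $\cT$.
\end{enumerate}
Its \textbf{price} is the function $Pf_\emptyset$, which is $p$-harmonic in $D_1\supset F$.
\end{definition}

\subsection{Existence of certificates}
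The game in the next proof, and the way in which a strategy of the second player is turned around, are adapted from \cite{Ma98}.

\begin{propo}\label{prop:det}
If $g\colon\partial\Omega\to[0,1]$ is Borel, there are certificates for $g$ and $1-g$ whose prices $u$ and $u'$ satisfy $u+u'\le1+\eta$.
\end{propo}

\begin{proof}
Given $z_1\in X_1$ and $t_1\in G_1$, consider the following game. In round $k$ the position is $(z_k,t_k)$; write $B=B^{z_k}$. Player I names a function $f\colon X_{k+1}\to G_{k+1}$ with $P_B^-f(z_k)\le t_k$. He can always name $f=0$. Player II then names $z_{k+1}\in X_{k+1}\cap5B$ such that $t_{k+1}:=f(z_{k+1})<1$, and she loses if there is no such node. Player I wins an infinite play if and only if $\limsup t_k\ge g(\lim z_k)$.

This is a Borel game with finitely many options at each turn, so it is determined. If $t_1=1$, Player I wins by naming $f=1$. Let $t(z)$ be the least $t_1$ for which he wins from $(z,t_1)$. For each $z$ with $t(z)<1$, fix a winning strategy from $(z,t(z))$. The chains produced by plays that follow these strategies form a certificate for $g$, with $f_\emptyset=t$.

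We now build a certificate for $1-g$. Its chains of length one are $(z,1-t_1)$, where $t_1=t(z)-\eta_1>0$. For each such $z$, fix a winning strategy of Player II from $(z,t_1)$. Suppose that a chain $h=(z_1,1-t_1,\dots,z_k,1-t_k)$ has been included, together with a play that follows her strategy and has positions $(z_j,t_j)$. For $z\in X_{k+1}$, let $M(z)$ be the largest value of $f(z)$ among the legal moves $f$ that she answers with $z$. Put $M(z)=-\eta_{k+1}$ if there is no such move.

The function $M+\eta_{k+1}$ takes values in $G_{k+1}$. It is not a legal move, since her answer $z$ would give $M(z)+\eta_{k+1}\le M(z)$. Therefore
\[
P_B^-(M^+)(z_k)\ge P_B^-(M+\eta_{k+1})(z_k)-\eta_{k+1}>t_k-\eta_{k+1}.
\]
For each $z$ with $M(z)>0$, include the chain $(h,z,1-M(z))$, and extend the play by a move that attains $M(z)$ and by the answer $z$. Then $f_h=1-M^+$, and
\[
P_B^-f_h(z_k)\le P_B^+f_h(z_k)=1-P_B^-(M^+)(z_k)<1-t_k+\eta_{k+1}.
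\]
This is (C1). An infinite branch comes from a play won by Player II. So $\limsup t_k<g(\lim z_k)$, which gives (C2) for $1-g$. For this certificate $f_\emptyset=1-(t-\eta_1)^+\le1-t+\eta_1$, and the bound on the prices follows.
\end{proof}

\subsection{From certificates to upper functions}
Condition (C1) uses the most favourable lateral data, namely $0$. An upper function must withstand the least favourable ones. Localization closes this gap.

\begin{propo}\label{prop:transfer}
For every mean value property there is a continuous function $\bar s\colon\Omega\to(0,\infty)$ with the following property. If $s\le\bar s$ is a step function and $g\colon\partial\Omega\to[0,1]$ has a certificate with price $u$, then
\[
\uu_s[g]\le u+12\eta\quad\text{and}\quad\uu^*_s[g]\le u+12\eta\qquad\text{on }F.
\]
\end{propo}

\begin{proof}
\emph{1. Choice of $\bar s$.} For each $k\ge0$ there are only finitely many functions $v=P_B^+f$ with $B\in\cB_k$ and $f\colon X_{k+1}\to G_{k+1}$. For each of them fix $v^\sharp$ as in Lemma \ref{lem:barrier}, with $v\le v^\sharp\le v+\eta_k$. Choose $0<\delta_k\le\mu_{k+1}$ so that all these $v$ satisfy
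\begin{equation}\label{eq:modulus}
|v(x)-v(x')|\le\eta_{k+1}\quad\text{for }x,x'\in\overline{W_B},\ |x-x'|\le\delta_k.
\end{equation}
Put $K_B=\{x\in W_B:\dist(x,\partial W_B)\ge\delta_k\}$. Since $\delta_k\le\varrho_k/4$, we have
\begin{equation}\label{eq:core}
F\subset K_{\R^d},\qquad B_{2\mu_k}(z)\subset K_{B^z}\quad\text{for }z\in X_k.
\end{equation}
Choose $c_k>0$ and $0<\eps_k<\delta_k$ so that all these $v$ satisfy
\begin{equation}\label{eq:strict}
\max\{A_\eps[v^\sharp],A^*_\eps[v^\sharp]\}\le v^\sharp-c_k\eps^2\quad\text{on $K_B$ for }\eps\le\eps_k.
\end{equation}
For $k\ge1$ the sets $K_B$ lie within $4r_k$ of $\partial\Omega$. So there is a positive continuous function $\bar s$ with $\bar s\le\eps_k$ on $K_B$ for all $k\ge0$ and $B\in\cB_k$. From now on $A$ and $A^*$ play the same role, and we consider only $A$.

\smallskip
\emph{2. Merging the chains.} Let $\cT$ be the certificate. The \emph{class} of a chain $(z_1,t_1,\dots,z_k,t_k)\in\cT$ is the sequence
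\[
\tau=(B^{z_1},t_1,\dots,B^{z_k},t_k).
\]
There are at most $n_k$ classes of length $k\geq1$. Let $B_\tau$ be the last ball of $\tau$, with $B_\emptyset=\R^d$. We write $W_\tau$, $K_\tau$ and $P^\pm_\tau$ for the objects attached to $B_\tau$. Let $f_\tau$ be the minimum of $f_h$ over the chains $h\in\cT$ of class $\tau$. If one of these chains ends with $(z,t_k)$, then (C1) gives
\begin{equation}\label{eq:merged}
P_\tau^-f_\tau(z)\le t_k+3\eta_k.
\end{equation}

\smallskip
\emph{3. Removing the exceptional nodes.} For $k\ge1$, let $Z_k$ be the set of nodes $z\in X_k$ such that
\[
P^+_\tau f_\tau(z)-P^-_\tau f_\tau(z)>2\eta_k
\]
for some class $\tau$ of length $k$ with $B_\tau=B^z$. By \eqref{eq:osc} and \eqref{eq:inside}, this difference exceeds $\eta_k$ on $\supp\rho_z\subset2B_\tau\cap S_k$. We apply Proposition \ref{prop:loc} with $D=D_{k+1}$, once for each class. Its compact set lies in $D_k$, and so it does not meet $S_k$. Summing over the classes, we get
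\begin{equation}\label{eq:cap}
C_p\Big(\bigcup_{z\in Z_k}\supp\rho_z\Big)<\kappa_{k-1}.
\end{equation}
For a class $\tau$ of length $k\ge0$, define
\[
\tilde f_\tau=\max\{f_\tau,\one_{Z_{k+1}}\},\qquad v_\tau=P_\tau^+\tilde f_\tau.
\]
By \eqref{eq:cap}, the boundary values of $v_\tau$ and $P_\tau^+f_\tau$ agree outside a set of capacity less than $\kappa_k$. Corollary \ref{cor:stab} therefore gives $v_\emptyset\le u+\eta$ on $F$. If $k\ge1$ and a chain of class $\tau$ ends with $(z,t_k)$, where $z\notin Z_k$, the same corollary and \eqref{eq:merged} give
\begin{equation}\label{eq:good}
v_\tau(z)\le P^+_\tau f_\tau(z)+\eta_k\le P^-_\tau f_\tau(z)+3\eta_k\le t_k+6\eta_k.
\end{equation}

\smallskip
\emph{4. Changing class.} Let $\tau$ have length $k\ge0$, and let $x\in W_\tau\setminus K_\tau$. We claim that at least one of the following holds.
\begin{enumerate}[(A)]
\item $v_\tau(x)\ge1-\eta_{k+1}$.
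\item There is a class $\tau'=(\tau,B',t_{k+1})$ such that
\[
x\in K_{\tau'},\qquad t_{k+1}\le v_\tau(x)+\eta_{k+1},\qquad v^\sharp_{\tau'}(x)\le t_{k+1}+8\eta_{k+1}.
\]
\end{enumerate}
Take $x'\in\partial W_\tau$ with $|x-x'|<\delta_k$. If $v_\tau(x')=1$, then (A) holds by \eqref{eq:modulus}. Otherwise $x'\in S_{k+1}$, and $v_\tau(x')\ge\sum_z\tilde f_\tau(z)\rho_z(x')$. So some node $z$ with $\rho_z(x')>0$ satisfies
\[
t_{k+1}:=\tilde f_\tau(z)\le v_\tau(x')<1.
\]
It follows that $z\notin Z_{k+1}$, and that $(h,z,t_{k+1})\in\cT$ for some chain $h$ of class $\tau$. Let $\tau'$ be the class of this extended chain. Since $|x-z|<2\mu_{k+1}$, the three assertions in (B) follow from \eqref{eq:core}, from \eqref{eq:modulus}, and from \eqref{eq:good} and \eqref{eq:osc}, respectively.

\smallskip
\emph{5. The supersolution.} Fix $x_0\in F$. To each finite path $\gamma=(x_0,\dots,x_n)$ we attach a number $V(\gamma)$, and either the label ``stopped'' or a class $\tau$ with $x_n\in K_\tau$. We begin with $\tau=\emptyset$ and
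\[
V(x_0)=v_\emptyset^\sharp(x_0)+9\eta\le u(x_0)+11\eta.
\]
Extensions of a stopped path are stopped and keep its value. Suppose that $\gamma$ has class $\tau$, of length $k$. Since $s(x_n)<\delta_k$, every possible next point $x$ lies in $W_\tau$. Put
\begin{equation}\label{eq:increment}
V(\gamma,x)=V(\gamma)+v_\tau^\sharp(x)-v_\tau^\sharp(x_n)+c_ks(x_n)^2.
\end{equation}
If $x\in K_\tau$, the class is unchanged. Otherwise the path is stopped if (A) holds. If (A) fails, it receives the first class $\tau'$, in some fixed order, that satisfies (B).

By \eqref{eq:strict}, $V$ is a supersolution. We check by induction that
\begin{equation}\label{eq:reserve}
V(\gamma)\ge v^\sharp_\tau(x_n)+9\eta_k
\end{equation}
as long as the path is not stopped. Indeed, \eqref{eq:reserve} and \eqref{eq:increment} give $V(\gamma,x)\ge v^\sharp_\tau(x)+18\eta_{k+1}$. This is \eqref{eq:reserve} if the class is unchanged. In case (A) it implies $V(\gamma,x)\ge1$. In case (B) it implies
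\begin{equation}\label{eq:switch}
V(\gamma,x)\ge t_{k+1}+17\eta_{k+1}\ge v^\sharp_{\tau'}(x)+9\eta_{k+1}.
\end{equation}
In particular, $V\ge0$.

\smallskip
\emph{6. The boundary condition.} Consider an infinite path $\gamma$. If it is stopped at some time, then $V\ge1$ from that time on. If its class is eventually constant, it stays in a compact set $K_\tau$, and $V\to\infty$ by \eqref{eq:increment}.

Otherwise it receives classes $\tau_1,\tau_2,\dots$, each extending the previous one. The chains of $\cT$ having one of these classes form an infinite, finitely branching tree. By K\"onig's lemma, $\cT$ has an infinite branch $h=(z_1,t_1,\dots)$ whose initial segments have classes $\tau_1,\tau_2,\dots$. While the class of the path is $\tau_k$, the path lies in $4B^{z_k}$. Hence it converges to $y(h)$. By \eqref{eq:switch} and (C2),
\[
\limsup_nV(x_0,\dots,x_n)\ge\limsup_kt_k\ge g(y(h)).
\]
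In all cases $\limsup V\ge\overline g(\gamma)$. Lemma \ref{lem:doob}, applied to $\min\{V,1\}$, completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Let $F_m$ be increasing compact sets whose interiors exhaust $\Omega$, and carry out the construction above for each pair $(F_m,m)$. Let $g\colon\partial\Omega\to[0,1]$ be Borel. Let $u_m$ be the price of the certificate for $g$ in Proposition \ref{prop:det}. It does not depend on the mean value property. Propositions \ref{prop:det} and \ref{prop:transfer}, together with \eqref{eq:dual} and Lemma \ref{lem:basic}, give
\begin{equation}\label{eq:sandwich}
u_m-\frac{13}m\le\lu_s[g]\le\uu_s[g]\le u_m+\frac{12}m\qquad\text{on $F_m$, whenever }s\le\bar s_m.
\end{equation}
The function $\bar s_m$ does not depend on $g$.

Mean value properties exist (see Section \ref{sec:examples}). Fix one and take $s\le\min\{\bar s_m,\bar s_{m'}\}$. We find that $|u_m-u_{m'}|\le13/m+13/m'$ on $F_m$ for $m<m'$. So $u_m$ converges locally uniformly to a $p$-harmonic function, which we call $\cH g$. Moreover, $|u_m-\cH g|\le13/m$ on $F_m$. For every mean value property, both $\lu_s[g]$ and $\uu_s[g]$ are therefore within $26/m$ of $\cH g$ on $F_m$ when $s\le\bar s_m$.

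Choose a positive continuous function $\ell<\dist(\cdot,\partial\Omega)$ with $\ell\le\bar s_m$ on $\Omega\setminus F_m$ for every $m$. This is possible because the conditions are locally finite. For each $m$ we then have $\eps\ell\le\bar s_m$ in all of $\Omega$ once $\eps$ is small. This proves the convergence and its uniformity in $g$. Monotonicity and invariance under increasing affine maps are inherited from $\uu_s$. The identity $\cH(1-g)=1-\cH g$ follows from \eqref{eq:dual}.

It remains to prove \eqref{eq:perron}. For this step $g\colon\partial\Omega\to[0,1]$ may be arbitrary. Let $v$ be a competitor in the definition of $\overline Hg$. We may assume that $0\le v\le1$. For $z\in X_k$, let $T_k(z)$ be the least element of $G_k$ that is at least $\inf_{\supp\rho_z}v$. Then $\hat T_k\le v+\eta_k$ on $S_k$. Let $\cT$ consist of all chains with $t_j=T_j(z_j)$ for every $j$.

If $h\in\cT$ ends at $z_k$ and $B=B^{z_k}$, comparison gives $P_B^-f_h=P_B^-T_{k+1}\le v+\eta_{k+1}$ in $W_B$. By \eqref{eq:osc}, it follows that $P_B^-f_h(z_k)\le t_k+\eta_k$. Condition (C2) holds because $\liminf_{x\to y}v(x)\ge g(y)$. So $\cT$ is a certificate for $g$, with price at most $v+\eta_1$. Proposition \ref{prop:transfer} and \eqref{eq:dual} now yield
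\begin{equation}\label{eq:perronstep}
\underline Hg-\frac{13}m\le\lu_s[g]\le\uu_s[g]\le\overline Hg+\frac{13}m\qquad\text{on $F_m$, whenever }s\le\bar s_m.
\end{equation}
For Borel $g$ this gives \eqref{eq:perron}. \qed

\section{Dynamic programming principles with analytic data}\label{sec:analytic}

We now prove Theorem \ref{thm:analytic}. The Borel hypothesis was used in Section \ref{sec:conv} only to know that the game of Proposition \ref{prop:det} is determined. If $g=\one_E$ with $E$ analytic, the winning set of Player II in that game is analytic. Under (a) the game is therefore determined, a dummy move exchanging the roles of the players. So (a) implies (b).

For the converse, let $\Omega$ be the unit disc, and identify $\partial\Omega$ with $\T=\R/\mathbb Z$. For compact $K\subset\T$ put
\[
\omega(K)=\inf\{Hf(0):\ f\in C(\T),\ f\ge\one_K\}.
\]
By Theorem \ref{thm:main}, $\omega(K)\ge\cH\one_K(0)$. We first show that good upper functions produce large compact sets. We then show that large compact sets produce winning strategies.

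\subsection{From upper functions to compact sets}
Fix $m\ge1000$ with $0\in F_m$, and use the notation of Section \ref{sec:conv} for the pair $(F_m,m)$.

\begin{lemma}\label{lem:compact}
Let $s\le\bar s_m$ and $E\subset\T$. If $\uu_s[\one_{E^c}](0)<3/4$ or $\uu^*_s[\one_{E^c}](0)<3/4$, then $E$ contains a compact set $K$ with $\omega(K)>1/5$.
\end{lemma}

\begin{proof}
The two cases are symmetric. Take an upper function $V_0\ge0$ for $\one_{E^c}$ with $V_0(0)<3/4$, and put $V=\min\{V_0/(1-\eta),1\}$. This is a supersolution. Along any path that converges to a point of $E^c$, it is eventually equal to $1$.

We build a set $\cT$ of chains and attach a finite path $\gamma_h$ to each $h\in\cT$, starting with $\gamma_\emptyset=(0)$. If $h$ ends with $(z_k,t_k)$, the path $\gamma_h$ will end in $B_{2\mu_k}(z_k)$ and satisfy $V(\gamma_h)\le t_k$.

Let $h\in\cT$ have length $k$. Put $B=B^{z_k}$, or $B=\R^d$ if $k=0$. By \eqref{eq:core}, the endpoint $x_h$ of $\gamma_h$ lies in $K_B$. An \emph{exit path} is an extension of $\gamma_h$ that ends the first time it leaves $K_B$. For $z\in X_{k+1}\cap5B$, let $f(z)$ be the least $t\in G_{k+1}$ such that $V(\gamma)\le t$ for some exit path $\gamma$ ending in $B_{2\mu_{k+1}}(z)$. Put $f(z)=1$ if there is no such path or if $z\notin5B$. Whenever $f(z)<1$, add $(h,z,f(z))$ to $\cT$, and attach to it an exit path that attains the minimum. Thus $f_h=f$.

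The function $w=1-(P_B^+(1-f))^\sharp$ satisfies $P_B^-f-\eta_k\le w\le P_B^-f$. By \eqref{eq:strict}, we have $A_\eps[w]\ge w+c_k\eps^2$ on $K_B$ for $\eps\le\eps_k$. By \eqref{eq:contraction}, we can extend $\gamma_h$ so that $w-V$ increases by a fixed positive amount at each step taken from $K_B$. Since $w-V$ is bounded, we arrive at an exit path $\gamma$, with endpoint $x$, such that
\[
w(x)-V(\gamma)\ge w(x_h)-V(\gamma_h).
\]
Take $x'\in\partial W_B$ with $|x-x'|<\delta_k$. If $x'\in S_{k+1}$, every node $z$ with $\rho_z(x')>0$ lies in $5B$ and within $2\mu_{k+1}$ of $x$. So $f(z)\le V(\gamma)+\eta_{k+1}$ for these nodes. Hence $P_B^-f(x')\le V(\gamma)+\eta_{k+1}$, and this is trivially true if $x'\notin S_{k+1}$. By \eqref{eq:modulus}, $w(x)\le V(\gamma)+\eta_k$. Consequently
\[
P_B^-f(x_h)\le V(\gamma_h)+2\eta_k.
\]
For $k\ge1$ this gives (C1), by \eqref{eq:osc}. For $k=0$ it gives $Pf_\emptyset(0)\le V(0)+2\eta$.

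Let $K$ be the set of limits of the infinite branches of $\cT$. It is compact, because $\cT$ is finitely branching. The paths attached to such a branch form an infinite path with the same limit, along which $V<1$ infinitely often. So $K\subset E$. Condition (C2) holds trivially for $\one_{K^c}$, and hence $\cT$ is a certificate for this function. By Proposition \ref{prop:transfer},
\[
1-\omega(K)\le\cH\one_{K^c}(0)\le\frac{3}{4(1-\eta)}+14\eta<\frac45.\qedhere
\]
\end{proof}

\subsection{Rapidly oscillating data}
The hypothesis $p\ne2$ enters through a result of Wolff \cite[Lemma 1]{Wo} for $p>2$ and of Lewis \cite{Le} for $p<2$; see also \cite{ALV}:

\begin{quote}
(W) There is a bounded Lipschitz function $U$ on the closed upper half-plane, $p$-harmonic inside and $1$-periodic in $x_1$, such that $U\to0$ as $x_2\to\infty$ and $\int_0^1U(x_1,0)\,dx_1\ne0$.
\end{quote}

\begin{lemma}\label{lem:halfplane}
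Each $\phi\in C(\T)$ has a unique bounded continuous $p$-harmonic extension $U_\phi$ to the upper half-plane. There is a number $\Lambda\phi$ such that $|U_\phi-\Lambda\phi|\le C\|\phi\|_\infty x_2^{-\beta}$. The functional $\Lambda$ is monotone and translation invariant, and $\Lambda(\lambda\phi+\xi)=\lambda\Lambda\phi+\xi$ for all $\lambda,\xi\in\R$. Moreover, there are $\phi_1,\phi_2,\phi_3\in C(\T)$ with
\begin{equation}\label{eq:three}
\Lambda\phi_1=\Lambda\phi_2=\Lambda\phi_3=0,\qquad\phi_1+\phi_2+\phi_3\equiv4.
\end{equation}
\end{lemma}

\begin{proof}
An extension is obtained as a limit of solutions in large half-discs. Exterior ball barriers and (F2) give equicontinuity up to the boundary, and they show that every bounded extension is uniformly continuous.

Let $U$ and $U'$ be extensions of $\phi\le\phi'$, normalized to take values in $[0,1]$. Let $u$ be the supremum of the integer translates of $U$, and let $v$ be the infimum of those of $U'$. Then $u$ is a continuous periodic subsolution and $v$ is a continuous periodic supersolution, with boundary values $\phi$ and $\phi'$. The proof of Lemma \ref{lem:energy} applies without change on the cylinder $\T\times(0,R)$. With $\zeta=x_2/R$, its right-hand side is $CR^{1-p}$. Letting $R\to\infty$ gives $u\le v$. This proves uniqueness, periodicity and monotonicity.

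It also shows that the range of $U_\phi$ on $\{x_2\ge t\}$ equals its range on $\{x_2=t\}$. By periodicity and (F2), this interval has length at most $C\|\phi\|_\infty t^{-\beta}$. So $\Lambda\phi$ exists and has the stated properties.

If $\Lambda$ were additive, it would be integration against a translation invariant probability measure on $\T$, contradicting (W). So $c=\Lambda(f_1+f_2)-\Lambda f_1-\Lambda f_2\neq0$ for some $f_1$ and $f_2$. Put $f_3=-f_1-f_2$ and $\phi_i=4(f_i-\Lambda f_i)/c$.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $\Phi\in C(\T\times\T)$ and $\overline\Phi(y)=\Lambda[\Phi(y,\cdot)]$. As the integer $\nu$ tends to infinity, $H[\Phi(y,\nu y)](0)\to H\overline\Phi(0)$.
\end{lemma}

\begin{proof}
Put $u_\nu=H[\Phi(y,\nu y)]$, and let $y_\nu\to y$ in $\T$. Dilate the disc by the factor $\nu/2\pi$ about the boundary point $y_\nu$, and move it rigidly so that it converges to the upper half-plane. The dilated boundary data are equicontinuous, so the dilated solutions are equicontinuous up to the boundary. By Lemma \ref{lem:halfplane}, a subsequence converges to $U_\phi$, where $\phi$ is a translate of $\Phi(y,\cdot)$. Hence, for fixed $t>0$ and $R_\nu=1-2\pi t/\nu$,
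\[
\limsup_{\nu\to\infty}\ \max_{y\in\T}\big|u_\nu(R_\nu e^{2\pi iy})-\overline\Phi(y)\big|\le C\|\Phi\|_\infty t^{-\beta}.
\]
Compare $u_\nu(R_\nu\,\cdot)$ with $H\overline\Phi$ at the origin, and let $t\to\infty$.
\end{proof}

The next lemma covers the circle by three sets, any one of which is negligible. It is a variant of the lacunary construction in \cite{LMW}. A \emph{configuration} consists of a compact set $K\subset\T$, finitely many pairwise disjoint compact sets $Y_w\subset\T$, and an index $i(w)\in\{1,2,3\}$ for each of them.

\begin{lemma}\label{lem:veto}
Given $\sigma>0$ and finitely many configurations, there are $\psi_1,\psi_2,\psi_3\in C(\T)$ with $\psi_1+\psi_2+\psi_3\equiv4$ such that, for each of the configurations,
\[
\omega\Big(K\cup\bigcup_w\big(Y_w\cap\{\psi_{i(w)}\ge1\}\big)\Big)\le\omega(K)+\sigma.
\]
\end{lemma}

\begin{proof}
Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. With $\phi_i$ as in \eqref{eq:three}, define
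\[
\chi_i(\theta)=\chi\Big(\frac1n\sum_{j=1}^n\phi_i(\theta_j)\Big),\qquad\theta\in\T^n.
\]
Let $\Lambda^n$ be the result of applying $\Lambda$ in $\theta_n$, then in $\theta_{n-1}$, and so on. Taylor's formula and $\Lambda\phi_i=0$ give $\Lambda[\chi(t+\phi_i/n)]=\chi(t)+O(n^{-2})$, uniformly in $t$. Hence $\Lambda^n\chi_i=O(1/n)$. Fix $n$ with $\Lambda^n\chi_i<\sigma/3$ for $i=1,2,3$.

For each configuration, choose a continuous $f\ge\one_K$ with $Hf(0)<\omega(K)+\sigma/3$. Choose also continuous functions $q_w$ with disjoint supports and $\one_{Y_w}\le q_w\le1$. The function
\[
\Phi(y,\theta)=f(y)+\sum_wq_w(y)\chi_{i(w)}(\theta)
\]
satisfies $\Lambda^n[\Phi(y,\cdot)]\le f(y)+\sigma/3$. Apply Lemma \ref{lem:hom} $n$ times, choosing first $\nu_1$ large, then $\nu_2$, and so on. We obtain integers, the same for all the configurations, with
\[
H[\Phi(y,\nu_1y,\dots,\nu_ny)](0)\le\omega(K)+\sigma.
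\]
Now take $\psi_i(y)=\frac1n\sum_j\phi_i(\nu_jy)$. The function $\Phi(y,\nu_1y,\dots,\nu_ny)$ is nonnegative, and it is at least $1$ on the set in the statement.
\end{proof}

\subsection{Proof that (b) implies (a)}
\emph{1. Coding binary sequences by boundary points.} We choose, for $k=1,2,\dots$, continuous functions $\psi_1^k,\psi_2^k,\psi_3^k$ with sum $4$. They define the disjoint compact sets
\[
C_0^k=\{\psi_1^k\le1,\ \psi_3^k\le1\},\qquad C_1^k=\{\psi_2^k\le1,\ \psi_3^k\le1\}.
\]
For a binary word $w$ of length $k$, put $Y_w=C^1_{w_1}\cap\dots\cap C^k_{w_k}$, with $Y_\emptyset=\T$. For a map $i$ from the words of length less than $N$ to $\{1,2,3\}$, put
\[
R_N(i)=\bigcup_{|w|<N}\big(Y_w\cap\{\psi^{|w|+1}_{i(w)}\ge1\}\big),\qquad R_0=\emptyset.
\]
There are finitely many such maps for each $N$. By Lemma \ref{lem:veto} with $\sigma=2^{-N}/5$, we can choose the functions $\psi_j^N$ inductively so that
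\begin{equation}\label{eq:small}
\omega(R_N(i))<1/5\qquad\text{for all $N$ and $i$}.
\end{equation}

Let $\cG\subset\{0,1\}^\N$ be analytic. We award each point $y\in\T$ to one of the players. If $y\in C_{a_k}^k$ for every $k$, it goes to the winner of the play $a=(a_1,a_2,\dots)$. Otherwise, let $k$ be the first index with $y\notin C_0^k\cup C_1^k$. Then $y$ goes to the player who writes the $k$th digit if $\psi_3^k(y)>1$, and to the other player if $\psi_3^k(y)\le1$.

Let $E$ be the set of points awarded to Player I. It is the union of a Borel set and the preimage of $\cG$ under a continuous map on a compact set. So $E$ is analytic.

\smallskip
\emph{2. A large compact set.} By (b), there is a step function $s\le\bar s_m$ with $\uu_s[\one_E](0)-\lu_s[\one_E](0)<1/2$. By \eqref{eq:dual}, either $\uu_s[\one_E](0)<3/4$ or $\uu_s^*[\one_{E^c}](0)<3/4$. Lemma \ref{lem:compact} gives a compact set $K$ with $\omega(K)>1/5$, all of whose points are awarded to the same player. Call that player Q.

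\smallskip
\emph{3. A winning strategy.} Let $K'$ be the closed set of plays $a$ such that $K$ meets $Y_w$ for every initial segment $w$ of $a$. By compactness, each $a\in K'$ is the code of a point of $K$, and so it is won by Q. It suffices to show that Q can force the play into $K'$.

Suppose not. By the Gale--Stewart theorem, the opponent has a strategy that avoids $K'$. By K\"onig's lemma, there is $N$ such that $K\cap Y_w=\emptyset$ for every word $w$ of length $N$ that follows this strategy. Put $i(w)=3$ if Q is to move after $w$. Otherwise put $i(w)=b+1$, where $b\in\{0,1\}$ is the digit that the strategy prescribes.

Let $y\in K\setminus R_N(i)$. Suppose that $y\in Y_w$, where $w$ follows the strategy and has length $k-1<N$. Then $\psi^k_{i(w)}(y)<1$. If Q is to move, then $\psi_3^k(y)<1$. In this case $y\in C_0^k\cup C_1^k$, since otherwise $y$ would be awarded to the opponent. If the opponent is to move and writes $b$, then $\psi_3^k(y)\le1$ for the same reason, and hence $y\in C_b^k$.

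By induction, $y\in Y_w$ for a word of length $N$ that follows the strategy, which is impossible. Thus $K\subset R_N(i)$, contradicting \eqref{eq:small}. So Q has a winning strategy, and $\cG$ is determined. \qed

\section{Examples}\label{sec:examples}

\subsection{Replacement by $p$-harmonic functions}
Let $A_\eps[\phi](x)$ be the value at $x$ of the upper Perron solution in $B_\eps(x)$ with data $\phi$. Properties (i) and (ii) of Definition \ref{def:mvp} are clear. For (iii), note that the normalized $p$-Laplacian of $\phi+\lambda(\eps^2-|\cdot-x|^2)$ in $B_\eps(x)$ equals
\[
\Delta_p^N\phi(x)-\frac{2\lambda(d+p-2)}{p}+o(1).
\]
Comparison with these functions gives (iii) with $c=p/(2(d+p-2))$. So mean value properties exist for every $p\in(1,\infty)$. This example describes $\cH g$ in terms of the $p$-Laplace equation alone.

\subsection{Averages on balls and on lattices}
The averages listed in \cite[Section 6]{dTMP} for $1<p<\infty$ are local, and Theorem \ref{thm:main} applies to them. They include \eqref{eq:model}, its analogue for $1<p<2$, and finite difference versions. Integrals of nonmeasurable functions are understood as upper integrals.

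\subsection{Tug-of-war with noise}
Let $\{\pi_e\}_{|e|\le1}$ be a weakly continuous family of probability measures on the closed unit ball, and suppose that
\[
A_\eps[\phi](x)=\frac12\sup_{e}\int\phi(x+\eps\xi)\,d\pi_e(\xi)+\frac12\inf_{e}\int\phi(x+\eps\xi)\,d\pi_e(\xi)
\]
is a mean value property for the $p$-Laplacian. This covers \eqref{eq:model} with closed balls. After rescaling $\eps$, it also covers the games of \cite{PS} for all $1<p<\infty$.

The game with step function $s$ is played as follows. When the token is at $x$, a fair coin selects a player, who chooses $e$. The token moves to $x+s(x)\xi$, where $\xi$ has law $\pi_e$. If the positions converge to $y\in\partial\Omega$, the minimizer pays $g(y)$ to the maximizer. On the other paths the payoff is any Borel function with values in $[\inf g,\sup g]$. Both players use Borel strategies.

\begin{corollary}
For every bounded open set $\Omega$ and every bounded Borel function $g$ on $\partial\Omega$, the upper and lower values of the game with step function $\eps\ell$ converge locally uniformly to $\cH g$ as $\eps\to0$.
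\end{corollary}

\begin{proof}
Assume that $0\le g\le1$, that $x_0\in F_m$ and that $s=\eps\ell\le\bar s_m$. Use the certificate for $g$ from Section \ref{sec:proof}. The function $V$ in Step 5 of Proposition \ref{prop:transfer} is Borel, because the class changes according to a Borel rule.

When the class is $\tau$, the minimizer chooses $e$ to minimize $\int v_\tau^\sharp(x_n+s(x_n)\xi)\,d\pi_e(\xi)$. This can be done in a Borel way, since the integral is continuous in $(x_n,e)$. By \eqref{eq:strict} and \eqref{eq:increment}, $V(x_0,\dots,x_n)$ is then a nonnegative supermartingale against every strategy of the maximizer. It converges almost surely, and by Step 6 its limit is at least the payoff.

By Fatou's lemma, the upper value is at most $V(x_0)\le u_m(x_0)+11/m\le\cH g(x_0)+24/m$. The same argument with the certificate for $1-g$ shows that the lower value is at least $\cH g(x_0)-25/m$.
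\end{proof}

\begin{thebibliography}{99}

\bibitem{ALV} M. Akman, J. Lewis and A. Vogel, \emph{On a theorem of Wolff revisited}, J. Anal. Math. 146 (2022), 487--530.

\bibitem{BS} G. Barles and P. E. Souganidis, \emph{Convergence of approximation schemes for fully nonlinear second order equations}, Asymptotic Anal. 4 (1991), 271--283.

\bibitem{BBS} A. Bj\"orn, J. Bj\"orn and N. Shanmugalingam, \emph{The Perron method for $p$-harmonic functions in metric spaces}, J. Differential Equations 195 (2003), 398--429.

\bibitem{dTMP} F. del Teso, J. J. Manfredi and M. Parviainen, \emph{Convergence of dynamic programming principles for the $p$-Laplacian}, Adv. Calc. Var. 15 (2022), 191--212.

\bibitem{dTRR} F. del Teso, J. D. Rossi and J. Ruiz-Cases, \emph{A viscosity framework for dynamic programming principles and applications}, arXiv:2602.09946.

\bibitem{Ha} L. Harrington, \emph{Analytic determinacy and $0^\#$}, J. Symbolic Logic 43 (1978), 685--693.

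\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

\bibitem{Is} H. Ishii, \emph{Perron's method for Hamilton--Jacobi equations}, Duke Math. J. 55 (1987), 369--384.

\bibitem{JLM} P. Juutinen, P. Lindqvist and J. J. Manfredi, \emph{On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation}, SIAM J. Math. Anal. 33 (2001), 699--717.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Kim} S. Kim, \emph{Tug-of-war with noise and an invariance of $p$-harmonic functions under boundary perturbations}, arXiv:1003.4496.

\bibitem{Le} J. L. Lewis, \emph{Note on a theorem of Wolff}, in: Holomorphic Functions and Moduli I, Math. Sci. Res. Inst. Publ. 10, Springer, 1988, 93--100.

\bibitem{LMW} J. G. Llorente, J. J. Manfredi and J.-M. Wu, \emph{$p$-Harmonic measure is not additive on null sets}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 357--373.

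\bibitem{MS} A. Maitra and W. Sudderth, \emph{Finitely additive stochastic games with Borel measurable payoffs}, Internat. J. Game Theory 27 (1998), 257--267.

\bibitem{MPR} J. J. Manfredi, M. Parviainen and J. D. Rossi, \emph{On the definition and properties of $p$-harmonious functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012), 215--241.

\bibitem{Ma70} D. A. Martin, \emph{Measurable cardinals and analytic games}, Fund. Math. 66 (1970), 287--291.

\bibitem{Ma75} D. A. Martin, \emph{Borel determinacy}, Ann. of Math. (2) 102 (1975), 363--371.

\bibitem{Ma98} D. A. Martin, \emph{The determinacy of Blackwell games}, J. Symbolic Logic 63 (1998), 1565--1581.

\bibitem{MNV} D. A. Martin, I. Neeman and M. Vervoort, \emph{The strength of Blackwell determinacy}, J. Symbolic Logic 68 (2003), 615--636.

\bibitem{PS} Y. Peres and S. Sheffield, \emph{Tug-of-war with noise: a game-theoretic view of the $p$-Laplacian}, Duke Math. J. 145 (2008), 91--120.

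\bibitem{SV} G. Shafer and V. Vovk, \emph{Game-Theoretic Foundations for Probability and Finance}, Wiley, 2019.

\bibitem{Wo} T. H. Wolff, \emph{Gap series constructions for the $p$-Laplacian}, J. Anal. Math. 102 (2007), 371--394.

\end{thebibliography}

\end{document}
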